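\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ya}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hga}{\widehat{\gamma}}

\title{On the Sharp Mixing Threshold for the Stability\\ and the Uniform Approximation of the PHD Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caron, Del Moral, Pace and Vo proved that the Probability Hypothesis Density (PHD) filter is exponentially stable when the clutter is weak, the detection is nearly perfect and the birth rate is large. We remove these three restrictions for target transitions satisfying the mixing condition $Q(x,\cdot)\geq\epsilon\,Q(x',\cdot)$ with $\epsilon\geq 1/17$. The constant $1/17$ is optimal for every positive value of the clutter, detection and birth parameters. We also give a stability criterion that requires no mixing, again with an optimal constant. In both regimes, particle approximations converge at rate $N^{-1/2}$ uniformly in time. Finally, we construct a mixing and subcritical model in which the filter does not forget its initial condition even though the observations are drawn from the model.

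\medskip\noindent
{\bf Keywords:} measure-valued equations, multi-target filtering, PHD filter, Bernoulli filter, semigroup stability, expectiles, particle filters.
\end{abstract}

\section{Introduction}

This article is concerned with flows of finite positive measures $\gamma_n$, on measurable spaces $E_n$, that solve the nonlinear equation
\begin{equation}\label{phd}
\gamma_{n+1}=\Gamma_{n+1}(\gamma_n):=\mu_{n+1}+\hga_nQ_{n+1}
\quad\mbox{with}\quad \hga_n(dx):=\hg_{n,\gamma_n}(x)\,\gamma_n(dx).
\end{equation}
Here $\mu_{n+1}$ is a finite positive measure and $Q_{n+1}$ is a bounded positive kernel from $E_n$ into $E_{n+1}$. With the functions $\hg_{n,\gamma}$ of section~\ref{secmodel}, this is Mahler's PHD filter~\cite{mahler}. Two questions about its long time behavior matter in applications: whether it forgets a wrong initial measure, and whether the errors of its particle approximations stay bounded in time.

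For a single target the answers are classical. If the signal transition satisfies $M(x,\cdot)\geq\epsilon M(x',\cdot)$ for some $\epsilon>0$, however small, the optimal filter is exponentially stable along every observation sequence~\cite{az,dg,fk,lo}. The PHD update normalizes each observation separately, so it is not the projection of a linear map, and this theory does not apply to it.

The particle PHD filter was analyzed on finite horizons in~\cite{vsd,cb,jsdv}; see also~\cite{pd} for its mean field interpretation. Uniform estimates for the equation without observations were obtained in~\cite{cddp}. The closest work to ours is that of Caron, Del Moral, Pace and Vo~\cite{cdpv}. Their theorems 1.1 and 1.2 give stability and uniform approximation when the flow of masses and the flow of normalized measures are separately stable and weakly coupled. For the PHD filter they verify this for small clutter, high detection probability and large birth rate. For the Bernoulli filter they verify it for nearly equal survival and birth probabilities. To our knowledge, exponential stability of the PHD filter has only been established in this perturbative regime.

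We do not separate the mass from the normalized measure. Instead we follow the range of the relative perturbation $d\dot\gamma_n/d\gamma_n$. This is an infinitesimal form of the contraction methods of Birkhoff and Thompson~\cite{birkhoff,thompson}, which were used for filtering in~\cite{az,lo}. The new ingredient is a polygonal norm on this range, which the PHD recursion does not expand when $\epsilon\geq1/17$.

The model and the results are stated in sections~\ref{secmodel} and~\ref{secresults}. Section~\ref{secsg} describes the semigroup and its derivative, and section~\ref{seccontr} proves the stability theorems. Section~\ref{secunst} constructs the unstable models. Section~\ref{secpart} deals with particle approximations. Two technical lemmas are proved in the appendix.

\subsection{The PHD model}\label{secmodel}

The kernel $Q_{n+1}(x,\cdot)$ is the intensity of the targets that come from a target at $x$ by survival or spawning, and we write $r_n=Q_{n+1}(1)$. New targets form a Poisson process with intensity $\mu_{n}$. A target at $x$ is detected with probability $d_n(x)$, and it then produces an observation with density $g_n(x,\cdot)$. The clutter is Poisson with intensity $h_n\geq0$. The observations at time $n$ form a finite counting measure $\Ya_n$, and
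\begin{equation}\label{defg}
\hg_{n,\gamma}=1-d_n+\int\Ya_n(dy)\,\frac{g_{n,y}}{h_n(y)+\gamma(g_{n,y})}
\quad\mbox{with}\quad g_{n,y}:=d_n\,g_n(\cdot,y).
\end{equation}
For every observed $y$ we assume that $g_{n,y}$ is bounded and, for $n\geq1$, that $h_n(y)+\mu_n(g_{n,y})>0$. A fraction with a null denominator is set to $0$. Except in theorem~\ref{theorandom}, the observations are fixed.

By the \emph{homogeneous model} we mean the setting of~\cite[section 3.4]{cdpv}. There $(E,g,\mu)$ do not depend on time, $\mu(1)>0$, and $Q_n=rM$ for a Markov kernel $M$. The parameters $r>0$, $d\in(0,1]$ and $h\geq 0$ are constants with $r(1-d)<1$, and $\sup_n\Ya_n(1)<\infty$. We write $g^+(y)$ and $g^-(y)$ for the supremum and the infimum of $g(\cdot,y)$, and we set
$$\Theta:=\sup_n\Ya_n(g^+/g^-).$$
The stability result of~\cite{cdpv} assumes in particular that $\Theta<\infty$.

\subsection{Statement of the main results}\label{secresults}

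We write $\|f\|$ for the uniform norm of a function and $\|\nu\|=|\nu|(1)$ for the norm of a signed measure. The semigroup of (\ref{phd}) is $\Gamma_{p,n}=\Gamma_n\circ\cdots\circ\Gamma_{p+1}$. We call it \emph{exponentially stable} if for every $m<\infty$ there are $C<\infty$ and $\lambda>0$ such that
\begin{equation}\label{stable}
\|\Gamma_{p,n}(\gamma)-\Gamma_{p,n}(\gamma')\|\leq C\,e^{-\lambda(n-p)}
\quad\mbox{whenever $p\leq n$ and $\gamma(1),\gamma'(1)\leq m$.}
\end{equation}
When the masses are bounded below, as in~\cite{cdpv}, this gives the conclusion of theorem 1.1 of that paper for the masses and the normalized measures. We use the following conditions.

\medskip\noindent
$(H_1)$: \emph{We have $\sup_n\|r_n(1-d_n)\|<1$, and the sequences $\|r_n\|$, $\mu_n(1)$, $\Ya_n(1)$ are bounded.}

\medskip\noindent
$(H_2)$: \emph{There is $c>0$ such that, for each $n\geq1$, either $\mu_n(1-d_n)\geq c$, or $\mu_n(f)\geq c\|f\|$ for $f=1-d_n$ and for all the functions $f=g_{n,y}$ with $y$ observed.}

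\medskip\noindent
$(M)_\epsilon$: \emph{We have $Q_n(x,\cdot)\geq\epsilon\,Q_n(x',\cdot)$ for all $n\geq1$ and $x,x'\in E_{n-1}$.}

\medskip
Condition $(H_1)$ keeps the mass bounded, and it always holds in the homogeneous model. Condition $(H_2)$ says that the update does not erase the newborn targets. In the homogeneous model it holds as soon as $d<1$ or $\Theta<\infty$.

\begin{theo}\label{theomain}
\begin{enumerate}
\item[(i)] Under $(H_1)$, $(H_2)$ and $(M)_{1/17}$, the PHD filter is exponentially stable.
\item[(ii)] Let $0<\epsilon<1/17$. Prescribe any values $r>0$, $d\in(0,1]$, $h>0$ and $\mu(1)>0$ with $r(1-d)<1$. There is a homogeneous model with these parameters, on eight states, with a periodic observation sequence and $\Theta<\infty$, which satisfies $(H_1)$, $(H_2)$, $(M)_\epsilon$ and
$$\limsup_{n\to\infty}\|\Gamma_{0,n}(\gamma)-\Gamma_{0,n}(\gamma')\|>0$$
for two measures $\gamma,\gamma'$ with full support. In this model $M^2(x,\cdot)$ does not depend on $x$.
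\end{enumerate}
\end{theo}

Thus $(M)_\epsilon$ guarantees stability if and only if $\epsilon\geq1/17$. By the last assertion, no mixing condition on a power $M^k$ with $k\geq2$ guarantees it. An explicit rate is given in (\ref{explicit}). In the homogeneous model with $d<1$, this rate depends neither on the likelihood nor on the clutter. Corollary~\ref{corunb} extends (i) to unbounded numbers of observations.

The second theorem allows arbitrary transitions.

\begin{theo}\label{theofisher}
Assume $(H_1)$ and
\begin{equation}\label{rho}
\rho:=\sup_{n\geq1}\|r_n\|\,\|\hg_{n,\mu_n}\|<1 .
\end{equation}
Then the PHD filter is exponentially stable, with $e^{-\lambda}=\sqrt\rho$ if $\rho>0$. The bound $1$ in (\ref{rho}) cannot be replaced by a larger number.
\end{theo}

In the homogeneous model, (\ref{rho}) holds whenever $\mu(1)>r\Theta/(1-r(1-d))$. This contains the PHD stability result of~\cite{cdpv}, without its conditions of small clutter and high detection probability.

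Next we consider the $N$-approximation models of~\cite{cdpv}, which include its mean field and particle association algorithms. These are random positive measures of the form
\begin{equation}\label{approx}
\gamma_n^N=\Gamma_n(\gamma_{n-1}^N)+\frac{\gamma^N_n(1)}{\sqrt N}\,W_n^N,
\qquad W_n^N(1)=0,\qquad
\EE\big(|W_n^N(f)|^k\,\big|\,\mathcal F^N_{n-1}\big)^{1/k}\leq a_k\|f\|
\end{equation}
for all $k\geq1$ and some constants $a_k$. Here $\mathcal F^N_{n-1}=\sigma(\gamma^N_p,\,p<n)$, and $\Gamma_0(\gamma^N_{-1})$ stands for $\gamma_0$. We need one more condition, which holds in the homogeneous model when $\Theta<\infty$ and $\gamma_0\neq0$.

\medskip\noindent
$(H_3)$: \emph{The denominators in $\hg_{0,\gamma_0}$ are positive, and}
$$\sup_{n\geq1}\int\Ya_n(dy)\,\frac{\|g_{n,y}\|}{h_n(y)+\mu_n(g_{n,y})}<\infty .$$

\begin{theo}\label{theopart}
Assume $(H_3)$ and the hypotheses of theorem~\ref{theomain}(i) or of theorem~\ref{theofisher}. There is $C<\infty$ such that, for all $N,k\geq1$ and every model satisfying (\ref{approx}),
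$$\sup_{n\geq0}\ \sup_{\|f\|\leq1}\ \EE\big(|\gamma_n^N(f)-\gamma_n(f)|^k\big)^{1/k}\leq C\,a_k/\sqrt N .$$
\end{theo}

The observations in theorem~\ref{theomain}(ii) are chosen adversarially. One may therefore hope that any $\epsilon>0$ suffices for observations generated by the model. This is also false.

\begin{theo}\label{theorandom}
There is a time homogeneous multi-target model on a finite state space with the following properties. All the entries of $Q$ and $\mu$ are positive, and the spectral radius of $Q$ is less than $1$. The initial targets are Poisson with intensity $\gamma_0$, and the observations are drawn from the model. For some $\delta_0>0$ there are positive measures $\gamma_0'$, arbitrarily close to $\gamma_0$, such that
$$\limsup_{n\to\infty}\PP\big(\|\Gamma_{0,n}(\gamma_0)-\Gamma_{0,n}(\gamma_0')\|>\delta_0\big)>0 .$$
\end{theo}

This model has spawning, a state dependent detection probability and no clutter. Its masses are controlled by subcriticality rather than by $(H_1)$. Its mixing constant is very small, and we do not determine the threshold for correctly specified observations.

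We end this section with some notation. For probability laws on $\mathbb R$ with bounded support, $\nu\preceq\nu'$ means that $\nu(\varphi)\leq\nu'(\varphi)$ for every convex $\varphi$. In this order, a law on an interval is dominated by the law on the two endpoints that has the same mean. The constants $C$ and $\lambda$ may change from line to line, and they never depend on time.

\section{Semigroup description}\label{secsg}

\subsection{Mass estimates}

Each observation contributes at most one unit of mass to $\hga$. Hence, if $\gamma(1)\leq m$, the mass of $\Gamma_{p,n}(\gamma)$ is at most $m_n$, where
\begin{equation}\label{mass}
m_p=m,\qquad m_{n+1}=\|r_n(1-d_n)\|\,m_n+\|r_n\|\,\Ya_n(1)+\mu_{n+1}(1).
\end{equation}
The same recursion bounds $\gamma^N_n(1)$. Under $(H_1)$ the numbers $m_n$ are bounded by a constant $\overline m$ that does not depend on $p$. We also have $\Gamma_{p,n}(\gamma)\geq\mu_n$ for $n>p$.

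\begin{lem}\label{lemmass}
Assume $(H_2)$, let $n>p$, and set $c_n=c/(c+m_n+\Ya_n(1))$. If $\gamma,\gamma'\geq\mu_n$ have mass at most $m_n$, then
\begin{equation}\label{newborn}
\mu_n(\hg_{n,\gamma})\geq c_n\,\hga(1).
\end{equation}
Under $(M)_{1/17}$ we also have $\hga Q_{n+1}\leq(17/c_n)\,\hga'Q_{n+1}$.
\end{lem}

\begin{proof}
In the first case of $(H_2)$ we have $\mu_n(\hg_{n,\gamma})\geq c$ and $\hga(1)\leq m_n+\Ya_n(1)$. In the second case $\mu_n(\hg_{n,\gamma})\geq c\|\hg_{n,\gamma}\|\geq c\,\hga(1)/m_n$. This proves (\ref{newborn}). The function $\hg_{n,\gamma}$ decreases with $\gamma$, whereas $\hga(1)$ increases with $\gamma$. Therefore $c_n\hga(1)\leq\mu_n(\hg_{n,\mu_n})\leq\hga'(1)$, and the last assertion follows from $(M)_{1/17}$.
\end{proof}

\subsection{The tangent flow}

Fix $n\geq1$ and $\gamma\geq\mu_n$. Sums over $y$ run over the observations with $\gamma(g_{n,y})>0$, counted with multiplicity. We set
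$$w_y=\frac{\gamma(g_{n,y})}{h_n(y)+\gamma(g_{n,y})},\qquad
\Psi_y(f)=\frac{\gamma(g_{n,y}f)}{\gamma(g_{n,y})},\qquad
\gamma^\circ=(1-d_n)\gamma+\sum_yw_y(1-w_y)\Psi_y .$$
Then
\begin{equation}\label{decomp}
\hga=\gamma^\circ+\sum_yw_y^2\,\Psi_y .
\end{equation}
The map $\Gamma_{n+1}$ is smooth near $\gamma$ for the norm $\|\cdot\|$, since the denominators in (\ref{defg}) are positive. In a direction $\dot\gamma=v\gamma$, the derivative of $w_y\Psi_y(f)$ is $w_y\Psi_y(vf)-w_y^2\Psi_y(v)\Psi_y(f)$. The derivative $\dot\gamma^+$ of $\Gamma_{n+1}$ in this direction is therefore given by
\begin{equation}\label{tangent}
\dot\gamma^+(\varphi)=\gamma^\circ(vf)+\sum_yw_y^2\,\Psi_y\big([v-\Psi_y(v)]\,f\big)
\quad\mbox{with}\quad f=Q_{n+1}(\varphi).
\end{equation}
So the update leaves $v$ unchanged on the first component of (\ref{decomp}), and it centers $v$ separately on each of the others.

\section{Functional contraction inequalities}\label{seccontr}

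\subsection{Mixing models}

We consider the convex polygon
$$S=\{(a,b)\in[0,0.61]^2\ :\ a+b\leq1,\quad a+2.6\,b\leq1.88,\quad 2.6\,a+b\leq1.88\}.$$
Its maximal points form the broken line $S^*$ with vertices
$$(0.294,0.61),\quad(0.45,0.55),\quad(0.55,0.45),\quad(0.61,0.294).$$
For $(a,b)\in S^*$, we call a law \emph{$(a,b)$-admissible} if it is a finite mixture of laws carried by $[-a,b]$ and of centered laws carried by intervals of length $a+b$. We also introduce the increasing convex function
$$\phi(u)=u+16\,u_+=\max_{1\leq f\leq17}uf .$$

\begin{lem}\label{lemkey}
If $(a,b)\in S^*$ and $\nu$ is $(a,b)$-admissible, there is $(A,B)\in S^*$ such that
$$\int\phi(u-B)\,\nu(du)\leq0\quad\mbox{and}\quad\int\phi(-u-A)\,\nu(du)\leq0 .$$
\end{lem}

The proof is given in section~\ref{appkey}. The values of $B$ and $-A$ at which these integrals vanish are expectiles of $\nu$~\cite{np}. Their description as extreme reweighted means is known in risk theory~\cite{bkmr}.

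The lemma says that the tangent flow does not expand. The next proposition uses the births to obtain a strict contraction.

\begin{prop}\label{propstep}
Assume $(M)_{1/17}$. Let $\gamma=\mu_n+\sigma$, with $\sigma\geq0$, satisfy (\ref{newborn}), and set $\sigma^+=\hga Q_{n+1}$. If $-a\sigma\leq\dot\gamma\leq b\sigma$ with $(a,b)\in S^*$, then there is $(A,B)\in S^*$ such that
$$-(1-c_n/60)\,A\,\sigma^+\leq\dot\gamma^+\leq(1-c_n/60)\,B\,\sigma^+ .$$
\end{prop}

\begin{proof}
We may assume that $\hga(1)>0$. We replace $E_n$ by two copies of itself, the first carrying $\mu_n$ and the second carrying $\sigma$. Then $\dot\gamma=v\gamma$, where $-a\leq v\leq b$ and $v=0$ on the first copy. Let $\hga(1)\,\nu$ be the sum of the image of $\gamma^\circ$ under $v$ and of the images of $w_y^2\Psi_y$ under $v-\Psi_y(v)$. By (\ref{decomp}), $\nu$ is a probability law. We claim that
\begin{equation}\label{atom}
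\nu\preceq c'\delta_0+(1-c')\nu'\quad\mbox{with $c'=0.3\,c_n$ and an $(a,b)$-admissible law $\nu'$.}
\end{equation}

The part of $\gamma^\circ$ on the first copy is mapped to $0$. Now suppose that $\Psi_y$ gives mass $\pi_y$ to the first copy, and, by symmetry, that $\overline v=\Psi_y(v)\geq0$. We spread the values of $v$ on the second copy to $\{-a,b\}$, keeping their mean. The resulting law on $\{-a,0,b\}$ is a mixture of two laws with mean $\overline v$, one on $\{-a,b\}$ and one on $\{0,b\}$. The latter has weight at least $\pi_y$. Once centered, it is the law of $0.7\,U$, where $U$ is centered and has a range of length $b/0.7<0.904\leq a+b$. Moreover
$$\mbox{Law}(0.7\,U)\preceq0.3\,\delta_0+0.7\,\mbox{Law}(U).$$
Since the first copy has $\hga$-mass at least $c_n\hga(1)$, and $\delta_0$ is itself admissible, (\ref{atom}) follows.

Let $(A,B)$ be given by lemma~\ref{lemkey} for $\nu'$, and set $\tau=1-c'/17\leq1-c_n/60$. Since $\phi$ is convex and $17$-Lipschitz,
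$$\int\phi(u-\tau B)\,\nu(du)\leq-c'\tau B+17(1-c')(1-\tau)B=c'B\,(1-c'-\tau)\leq0 .$$
For bounded $\varphi\geq0$, the function $f=Q_{n+1}(\varphi)$ satisfies $\sup f\leq17\inf f$. Hence (\ref{decomp}) and (\ref{tangent}) give
$$\dot\gamma^+(\varphi)-\tau B\,\sigma^+(\varphi)\leq(\inf f)\ \hga(1)\int\phi(u-\tau B)\,\nu(du)\leq0 .$$
The lower bound is obtained by replacing $(u,B)$ by $(-u,A)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theomain}(i)]
Let $\mu_l+\sigma$ and $\mu_l+\sigma'$ be two measures at a time $l\geq1$, with $\sigma,\sigma'\geq0$ and with masses at most $m_l$. Suppose that $|\sigma'-\sigma|\leq\delta\,(\sigma\wedge\sigma')$. At each point $\mu_l+\sigma^t$ of the segment that joins them, the tangent vector lies between $-\delta\sigma^t$ and $\delta\sigma^t$. Since $(1/2,1/2)\in S^*$, we can iterate proposition~\ref{propstep} along the flow. Integrating over $t\in[0,1]$, we get
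\begin{equation}\label{local}
\|\Gamma_{l,n}(\mu_l+\sigma)-\Gamma_{l,n}(\mu_l+\sigma')\|\leq1.22\,\delta\,m_n\prod_{l\leq k<n}(1-c_k/60).
\end{equation}
Now start from any $\gamma,\gamma'$ of mass at most $m$ at time $p$. At time $p+1$ both flows dominate $\mu_{p+1}$. By lemma~\ref{lemmass}, (\ref{local}) applies at time $l=p+2$ with $\delta=17/c_{p+1}$. For $n\geq p+2$ this yields
\begin{equation}\label{explicit}
\|\Gamma_{p,n}(\gamma)-\Gamma_{p,n}(\gamma')\|\leq\frac{21\,m_n}{c_{p+1}}\prod_{p+2\leq k<n}(1-c_k/60).
\end{equation}
Under $(H_1)$ the $m_k$ are bounded and the $c_k$ are bounded away from $0$. This proves (\ref{stable}).
\end{proof}

The proof of (\ref{explicit}) does not use $(H_1)$. This allows unbounded numbers of observations, such as those produced by Poisson clutter.

\begin{cor}\label{corunb}
Assume $(M)_{1/17}$ and $\inf_n\mu_n(1-d_n)>0$. Assume $(H_1)$ with the bound on $\Ya_n(1)$ weakened to $\sum_{k\leq n}\Ya_k(1)=O(n)$. Then, for all $\gamma,\gamma'$,
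$$\limsup_{n\to\infty}\frac1n\log\|\Gamma_{0,n}(\gamma)-\Gamma_{0,n}(\gamma')\|<0 .$$
\end{cor}

\begin{proof}
By (\ref{mass}) we have $\sum_{k\leq n}m_k=O(n)$, so that $\sum_{k\leq n}1/c_k=O(n)$. The Cauchy--Schwarz inequality gives $\liminf n^{-1}\sum_{k\leq n}c_k>0$, and we conclude with (\ref{explicit}).
\end{proof}

\subsection{Models without mixing}

\begin{proof}[Proof of theorem~\ref{theofisher}]
We measure a tangent vector $\dot\gamma=v\gamma$, at a point $\gamma\geq\mu_n$, by its Fisher information $\gamma(v^2)$. Centering decreases second moments. Hence (\ref{decomp}), (\ref{tangent}) and the Cauchy--Schwarz inequality give
$$\dot\gamma^+(\varphi)^2\leq\hga(v^2)\ \hga\big(Q_{n+1}(\varphi)^2\big)
\leq\|\hg_{n,\mu_n}\|\,\gamma(v^2)\ \|r_n\|\ \Gamma_{n+1}(\gamma)(\varphi^2).$$
By duality, the Fisher information of $\dot\gamma^+$ at $\Gamma_{n+1}(\gamma)$ is at most $\rho\,\gamma(v^2)$. We also have $\|\dot\gamma\|^2\leq\gamma(1)\gamma(v^2)$.

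Let $\gamma,\gamma'\geq\mu_l$ have mass at most $m_l$. Set $\gamma^t=(1-t)\gamma+t\gamma'$ and $\gamma'-\gamma=v_t\gamma^t$. The previous estimates imply
\begin{equation}\label{local2}
\|\Gamma_{l,n}(\gamma)-\Gamma_{l,n}(\gamma')\|\leq\sqrt{\overline m}\ \rho^{(n-l)/2}\int_0^1\gamma^t(v_t^2)^{1/2}\,dt .
\end{equation}
Since $\gamma^t(v_t^2)\leq\gamma(1)/(1-t)+\gamma'(1)/t$, the integral is at most $\pi\sqrt{\overline m}$. Taking $l=p+1$ proves (\ref{stable}).

For optimality, take the homogeneous model on $\{1,2\}$ with $M$ the identity and $\mu=\delta_1$. At every time there is one observation $y$, with $g(\cdot,y)=1_{\{2\}}$. Then $\rho=r(1-d)+rd/h$, which takes every value above $1$ as $h>0$ varies. The mass $x$ at state $2$ evolves by
$$x\mapsto r(1-d)x+rdx/(h+dx).$$
For $\rho>1$ this map has a positive fixed point besides $0$.
\end{proof}

We record a refinement for later use. Under the hypotheses of theorem~\ref{theomain}(i) or of theorem~\ref{theofisher}, if $p\geq1$ and $\gamma,\gamma'\geq\mu_p$ have mass at most $m$, then
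\begin{equation}\label{robust}
|\gamma'-\gamma|\leq\delta\,(\gamma-\mu_p)\quad\Longrightarrow\quad
\|\Gamma_{p,n}(\gamma)-\Gamma_{p,n}(\gamma')\|\leq C\,\delta\,e^{-\lambda(n-p)} .
\end{equation}
For $\delta>1/2$ this follows from (\ref{stable}). For $\delta\leq1/2$ it follows from (\ref{local}) applied with $2\delta$, or from (\ref{local2}) with $|v_t|\leq2\delta$.

\subsection{Bernoulli models}

For comparison, we show that the Bernoulli filter has no such threshold, and that the closeness of the survival and birth probabilities required in~\cite[section 3.3]{cdpv} is unnecessary. This is an elementary reduction to the classical theory. With survival probabilities $s_n$, likelihood functions $g_n$ and Markov kernels $M_n$, the filter acts on measures of mass at most $1$ by
$$\gamma_{n+1}=\frac{(s_ng_n\gamma_n)M_{n+1}+(1-\gamma_n(1))\,\mu_{n+1}}{\gamma_n(g_n)+1-\gamma_n(1)} .$$
We write $M_{p,n}=M_{p+1}\cdots M_n$ and $\overline\mu_n=\mu_n/\mu_n(1)$.

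\begin{prop}
Suppose that $s_n,\mu_n(1)\in[\alpha,1-\alpha]$ and $g_n\in[\alpha,1/\alpha]$ for some $\alpha>0$. Suppose also that $M_{p,p+k}(x,\cdot)\geq\epsilon M_{p,p+k}(x',\cdot)$ for some $k\geq1$, $\epsilon>0$ and all $p,x,x'$. Then the Bernoulli filter is exponentially stable.
\end{prop}

\begin{proof}
Add a state $\partial$ for the absent target, with $g_n(\partial)=1$. Then $\gamma_n+(1-\gamma_n(1))\delta_\partial$ is the normalized Feynman--Kac flow with potentials $g_n$ and transitions
$$\overline M_{n+1}(x,\cdot)=s_n(x)M_{n+1}(x,\cdot)+(1-s_n(x))\delta_\partial,\qquad
\overline M_{n+1}(\partial,\cdot)=\mu_{n+1}+(1-\mu_{n+1}(1))\delta_\partial .$$
Let $n=p+k+1$, and decompose according to the last birth time. The measure $\overline M_{p,n}(x,\cdot)$ lies between $\alpha^{k+1}$ and $1$ times
$$\delta_\partial+\sum_{l=p+2}^n\overline\mu_lM_{l,n}+\nu_xM_{p+1,n},$$
where $\nu_x=M_{p+1}(x,\cdot)$ for $x\neq\partial$ and $\nu_\partial=\overline\mu_{p+1}$. Thus $\overline M_{p,n}(x,\cdot)\geq\epsilon\alpha^{k+1}\overline M_{p,n}(x',\cdot)$ for all $x,x'$. A Feynman--Kac semigroup with this uniform mixing property, and with potentials uniformly bounded above and away from zero, is exponentially stable~\cite[chapter 4]{fk}.
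\end{proof}

\section{Unstable models}\label{secunst}

\subsection{Proof of theorem~\ref{theomain}(ii)}

\paragraph{The model.}
Let $\kappa=1/\epsilon$ and $\theta=\kappa-1>16$. We take $E=\{+,-\}^2\times\{0,1\}$, a uniform measure $\mu$, and we set $x_+=(+,+,1)$ and $x_-=(-,-,1)$. For $k\in\{+,-\}$, let $f_k(i,j,e)=\kappa$ if $i=j=k$, and $f_k(i,j,e)=1$ otherwise. Define
$$M\big(x,(k,l,1)\big)=\frac{f_k(x)}{4(1+\kappa)},\qquad
M\big(x,(k,l,0)\big)=\frac{1+\kappa-f_k(x)}{4(1+\kappa)} .$$
All the numerators equal $1$ or $\kappa$, so $(M)_\epsilon$ holds. The measure $M(x,\cdot)$ depends only on the first two coordinates of $x$, and it makes these coordinates uniform. Hence $M^2(x,\cdot)=\pi$ for a fixed law $\pi$ with full support.

We use four types of observations, with likelihood functions
$$g_+=1_{\{x_+\}}+3\cdot1_{\{(-,+,1)\}},\quad g_-=1_{\{x_-\}}+3\cdot1_{\{(+,-,1)\}},\quad
g_0=\zeta\,1_{\{x_+\}},\quad g_1=1_{\{x_-\}},$$
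where $\zeta\in(0,1)$. They are the values of $g(\cdot,y)$ on four disjoint intervals of length $1/10$ in $[0,1]$. On the rest of $[0,1]$ we complete $g(x,\cdot)$ to a probability density.

\paragraph{An expanding step.}
For a nonzero positive measure $\xi$, set $z(\xi)=\xi(f_+)/\xi(f_-)$. Suppose that the updated measure at some time is $R^t(\xi+o(1))$ as $R\to\infty$, with $t\geq1$ and $z(\xi)=z$. Let the next scan contain $\lfloor R^{t+1}\rfloor$ observations of each of the types $+$ and $-$. Births, clutter and missed detections are then negligible, and the next updated measure is $R^{t+1}(\xi_z+o(1))$, where
$$\xi_z=\frac{z\,\delta_{x_+}+3\,\delta_{(-,+,1)}}{z+3}+\frac{\delta_{x_-}+3z\,\delta_{(+,-,1)}}{1+3z},
\qquad z(\xi_z)=F(z):=\frac{2+\theta z/(z+3)}{2+\theta/(1+3z)} .$$
The function $F$ is increasing, $F(1/z)=1/F(z)$, and
$$F'(1)=\frac{3\theta}{16+2\theta}>1 .$$
Fix $z_0>1$ such that $F(z)>z$ on $(1,z_0]$. For every $z>1$ the iterates satisfy $F^T(z)>z_0$ for all large $T$. For every $z<1$ they satisfy $F^T(z)<1/z_0$ for all large $T$.

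\paragraph{A cycle of observations.}
The expanding step makes the number of observations grow. To keep this number bounded, we store $z$ in the total mass and then let the mass decay. Assume first that $q=r(1-d)>0$. Let $R=q^{-u}$ for a large integer $u$, and let $\zeta=R^{-T-4}$. Start from a predicted measure $R\xi$, where $\xi$ has full support, and set $s=\xi(x_+)$. The following asymptotics hold for fixed $T$, locally uniformly in $\xi$.
\begin{enumerate}
\item Scan $0$ has $\lfloor Rh/(d\zeta)\rfloor$ observations of type $0$ and $\lfloor R^2\rfloor$ of type $1$. The updated measure is $R^2(s\delta_{x_+}+\delta_{x_-}+o(1))$. Its ratio $z$ tends to $Z(s)=(\kappa s+1)/(s+\kappa)$.
\item Scans $1,\dots,T+1$ are expanding steps. They lead to the updated measure $R^{T+3}(\xi_{z'}+o(1))$, with $z'=F^T(Z(s))$.
\item Scan $T+2$ has $\lfloor\beta Rh/(d\zeta)\rfloor$ observations of type $0$, for a constant $\beta>0$. With $\alpha=r/(4(1+\kappa))$, the updated measure is $R^{T+4}(\alpha\beta\,\xi_{z'}(f_+)\,\delta_{x_+}+o(1))$.
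\item The next $u(T+3)$ scans are empty. Births contribute a mass at most $\mu(1)/(1-q)$, so the final predicted measure is $R\,(r\alpha\beta\,\xi_{z'}(f_+)\,\pi+o(1))$.
\end{enumerate}
If $q=0$, we take any large $R$, replace $\beta$ by $\beta R^{-T-3}$ in step 3, and omit the empty scans. The final formula then holds with $\pi$ replaced by $M(x_+,\cdot)$.

We choose $\beta$ so that $r\alpha\beta\,\pi(x_+)(2+\theta/4)=1$. After division by $R$, the map associated with one cycle converges locally uniformly to
$$\xi\mapsto\psi(\xi(x_+))\,\frac{\pi}{\pi(x_+)},\quad\mbox{where}\quad
\psi=\chi\circ F^T\circ Z\quad\mbox{and}\quad\chi(z)=\frac{2+\theta z/(z+3)}{2+\theta/4}.$$
The functions $Z$ and $\chi$ are strictly increasing and fix $1$. For $T$ large enough, $\psi$ therefore maps each of the disjoint intervals $I_-=[\chi(0),\chi(1/z_0)]$ and $I_+=[\chi(z_0),\chi(\infty)]$ into its interior. So the limiting map sends each of the disjoint compact sets
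$$\mathcal K_\pm=\Big\{\xi\ :\ \xi(x_+)\in I_\pm\ \mbox{ and }\ \frac12\leq\frac{\xi(x)\,\pi(x_+)}{\xi(x_+)\,\pi(x)}\leq2\ \mbox{ for all $x$}\Big\}$$
into its interior. The same is true of the actual map for a large fixed $R$. It remains true when $g$ is replaced by $(1-\zeta')g+\zeta'$ with $\zeta'>0$ small, which makes $\Theta$ finite.

We repeat the cycle periodically. Two flows started in $R\mathcal K_+$ and $R\mathcal K_-$ return to these respective sets at the end of every cycle. This ends the proof. \qed

\subsection{Proof of theorem~\ref{theorandom}}

Undetectable targets will occasionally spawn bursts of detectable ones. During a burst, the filter evaluates a steep function of its own state. Random observation marks then prevent the resulting expansion from cancelling. Noise plays a similar role in the study of Lyapunov exponents of random maps~\cite{bxy}.

A \emph{network} consists of disjoint finite layers $J_1,\dots,J_T$ of \emph{gates}, with $|J_1|=1$, and of substochastic matrices $A_t$ from $J_t\times\{+,-\}$ into $J_{t+1}\times\{+,-\}$ with no null column. For $s\in I=[1/3,2/3]$ we set $\xi_1=(s,1-s)$. The vector $\xi_{t+1}$ is obtained from $\xi_tA_t$ by normalizing the two entries of each gate to have sum $1$. For $j\in J_t$ we write $p_j(s)=\xi_t(j,+)$.

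\begin{lem}\label{lemnet}
For every $L$ there is a network with $|J_T|=2$ and $\max_{j\in J_T}|p_j'(s)|\geq L+2$ on $I$.
\end{lem}

The proof is given in section~\ref{appnet}. We fix such a network with $L=120\,e^{100}$. By uniform continuity of the $p_j'$, there is $\delta_0>0$ such that any $C^1$ functions $\widetilde p_j$ with $\|\widetilde p_j'-p_j'\|\leq1$ satisfy
\begin{equation}\label{steep}
\max_{j\in J_T}|\widetilde p_j(s)-\widetilde p_j(s')|\geq L\,|s-s'|\quad\mbox{whenever $s,s'\in I$ and $|s-s'|\leq\delta_0$.}
\end{equation}

\paragraph{The model.}
We choose $K$ large, then $\delta$ small, and then $\zeta$ small. There is no clutter.
\begin{itemize}
\item Two \emph{memory} states $o_+,o_-$ are never detected, and each has birth rate $\delta$. A target at $o_\pm$ stays there with probability $1-2\delta$, moves to $(j,\pm)$, $j\in J_1$, with probability $\delta$, and dies otherwise.
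\item Each gate $j$ has states $(j,+),(j,-),(j,0)$. Targets there are always detected and report the label $j$. For $t<T$, targets in $J_t\times\{+,-\}$ move or die according to $A_t$, and targets in $J_t\times\{0\}$ die.
\item Each state of the last layer is split in two by a bit, which every incoming target draws by a fair coin toss. Besides $j$, the target reports a mark $u\in[0,1]$, with density $2u$ if its bit is $1$ and $2(1-u)$ otherwise. It then moves to $o_+$ or $o_-$. It chooses $o_+$ with probability $2/3$ if its sign is $+$ and its bit is $1$, and with probability $1/2$ otherwise.
\item The \emph{source} states $e_1,\dots,e_T$ are never detected, and $e_1$ has birth rate $\delta$. A target at $e_t$ moves to $e_{t+1}$, or dies if $t=T$. For each $j\in J_t$ it also spawns a Poisson number of targets at $(j,0)$, with mean $K$ if $t<T$ and mean $1$ if $t=T$.
\item Finally, we add $\zeta$ to the birth rate of every state, and every target spawns at every state an additional Poisson number of targets with mean $\zeta$.
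\end{itemize}
All the entries of $Q$ and $\mu$ are positive. For $\zeta=0$ the source block of $Q$ is nilpotent and cannot be entered from the other states. The other block is substochastic, and death is accessible from each of its states. Hence the spectral radius is less than $1$ for all small $\zeta$.

We take $\gamma_0=\mu(Id-Q)^{-1}$, which is then the mean intensity of the targets at all times. Let $\overline\Lambda$ be its mass on the memory states and $\overline N$ its mass on the last layer. For $\zeta=0$ we have $2\delta\overline\Lambda=2\delta+\overline N$ and $\overline N\leq2\delta+\delta\overline\Lambda$, so that $\overline\Lambda\leq4$ and $\overline N\leq6\delta$. For small $\zeta$ we therefore have
\begin{equation}\label{means}
\overline\Lambda\leq5,\qquad\overline N\leq7\delta,\qquad\gamma_0(d)\leq C_K\,\delta ,
\end{equation}
where $\gamma_0(d)$ is the mean number of reports per scan and $C_K$ depends only on $K$ and the network. We obtain $\gamma_0'$ from $\gamma_0$ by moving a small positive mass from $o_-$ to $o_+$. Let $\gamma_n$ and $\gamma_n'$ be the two filters.

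\paragraph{The difference of the two filters.}
The update gives gate $j$ a total mass equal to its number $N_{n,j}$ of reports. Hence the memory mass $\Lambda_n=\gamma_n(o_+)+\gamma_n(o_-)$ and the masses $\gamma_n(e_t)$ obey a closed affine recursion driven by these counts, and
$$\hga_n(1)=\Lambda_n+\sum_t\gamma_n(e_t)+\sum_jN_{n,j}.$$
All these quantities are the same for the two filters, and their expectations are the corresponding masses of $\gamma_0$. By induction we also have $\Lambda_n\geq1$ and $\gamma_n(e_t)\geq\delta$. Since every inflow to the memory is split in a proportion belonging to $I$, the ratios $s_n=\gamma_n(o_+)/\Lambda_n$ and $s_n'=\gamma_n'(o_+)/\Lambda_n$ stay in $I$.

For $j\in J_T$, let $P_{n,j}$ be the fraction of the $\gamma_n$-mass of gate $j$ that has sign $+$, and define $P'_{n,j}$ likewise. The two bits have equal predicted masses. So a report $(j,u)$ gives the updated mass $uP_{n,j}$ to the state with sign $+$ and bit $1$. It follows that $\Delta_n=\gamma_n(o_+)-\gamma_n'(o_+)$ satisfies
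\begin{equation}\label{delta}
\Delta_{n+1}=(1-2\delta)\Delta_n+\sum_{i=1}^{N_n}\beta_{n,i}\,U_{n,i},\qquad
\beta_{n,i}=\tfrac16\,(P_{n,j_i}-P'_{n,j_i}),
\end{equation}
where $(j_i,U_{n,i})_{i\leq N_n}$ are the reports of the last layer. The bits are fresh fair coins. Hence, given the past observations and the labels at time $n$, the marks $U_{n,i}$ are independent and uniform.

If $U$ is uniform on $[0,1]$ and $(\alpha,\beta)\neq(0,0)$, then $\PP(|\alpha+\beta U|\leq t\,(|\alpha|\vee|\beta|))\leq4t$ for $t>0$. This is checked separately for $|\beta|\geq|\alpha|/2$ and for $|\beta|<|\alpha|/2$. Therefore
$$\EE\log|\alpha+\beta U|\geq\log(|\alpha|\vee|\beta|)-3 .$$
We add the terms of (\ref{delta}) one at a time, starting with the largest $|\beta_{n,i}|$. This shows that $\Delta_n\neq0$ almost surely and that
\begin{equation}\label{drift}
\EE\log|\Delta_{n+1}|\geq\EE\log|\Delta_n|-24\,\delta+\EE\log^+\frac{\max_i|\beta_{n,i}|}{|\Delta_n|},
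\end{equation}
where an empty maximum is $0$. We have used $\log(1-2\delta)\geq-3\delta$ and $3\,\EE N_n\leq21\delta$.

\paragraph{Bursts.}
For $n\geq1$, let $\Omega_n$ be the event on which:
\begin{enumerate}
\item[(a)] $\Lambda_n\leq20$;
\item[(b)] $|N_{n+t,j}/K-1|\leq K^{-1/4}$ for all $1\leq t<T$ and $j\in J_t$;
\item[(c)] the last layer is silent at times $n,\dots,n+T-1$, and both its gates report at time $n+T$;
\item[(d)] $\zeta(1+\hga_{n+t-1}(1))\leq\sqrt\zeta$ and $\gamma_{n+t-1}(e_t)\leq2\delta$ for $1\leq t\leq T$.
\end{enumerate}
The limits below are taken as $\zeta\to0$, then $\delta\to0$, then $K\to\infty$. They are uniform in $n$.

We first show that $\PP(\Omega_n)\geq\delta/4$. Exactly one target is born spontaneously at $e_1$ at time $n$ with probability $\delta(1+o(1))$. Its family then produces the counts required in (b) and (c) with probability tending to $(1-e^{-1})^2>0.39$. Independently, the other targets satisfy (a) and emit no report at times $n,\dots,n+T$ with probability at least $3/4-(T+1)C_K\delta$, by (\ref{means}). Finally, the probability that (d) fails tends to $0$ with $\zeta$. This follows from Markov's inequality, since $\gamma_n(e_t)-\delta$ is nonnegative and its mean tends to $0$ with $\zeta$. As $0.39\times3/4>1/4$, the bound follows.

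We now follow the memory mass at time $n$ through layer $t$ at time $n+t$. This gives
$$P_{n+T,j}=\widetilde p_j(s_n)\quad\mbox{and}\quad P'_{n+T,j}=\widetilde p_j(s_n'),$$
for rational functions $\widetilde p_j$ whose coefficients only involve the quantities common to both filters. On $\Omega_n$, the additional births and spawns contribute at most $\sqrt\zeta$ to each state. In the limit $\zeta\to0$, the updated masses on $J_1\times\{+,-\}$ are $(s,1-s)$ multiplied by
$$\frac{N_{n+1,j}\,\delta\Lambda_n}{\delta\Lambda_n+K\gamma_n(e_1)}\in[1/6,\,2K].$$
In the later layers, the predicted masses at $(j,\pm)$ are then bounded away from $0$ uniformly in small $\delta$, whereas the mass at $(j,0)$ is at most $2K\delta$. Letting $\delta\to0$, we recover the network recursion with the outputs of each gate multiplied by $N_{n+t,j}/K$, because a factor common to a whole layer has no effect. By (b), these multipliers tend to $1$. In each of the three limits the denominators stay bounded away from $0$. Hence $\widetilde p_j\to p_j$ in $C^1(I)$, uniformly on $\Omega_n$, and we may fix the parameters so that (\ref{steep}) holds on $\Omega_n$.

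\paragraph{Conclusion.}
On $\Omega_n\cap\{|\Delta_n|\leq\delta_0\}$ we have $|\Delta_n|/20\leq|s_n-s_n'|\leq\delta_0$, and $|\Delta_{n+T}|\leq|\Delta_n|$ by (c). Thus
$$\max_i|\beta_{n+T,i}|\geq L|\Delta_n|/120\geq e^{100}|\Delta_{n+T}| .$$
Inserting this in (\ref{drift}), we obtain
$$\EE\log|\Delta_{n+T+1}|-\EE\log|\Delta_{n+T}|\geq\delta-100\,\PP(|\Delta_n|>\delta_0).$$
On the other hand $\EE\log|\Delta_n|\leq\log\EE\Lambda_n\leq\log5$ for all $n$. It follows that
$$\limsup_{n\to\infty}\PP(|\Delta_n|>\delta_0)\geq\delta/100 ,$$
which proves the theorem. \qed

\section{Stochastic particle approximations}\label{secpart}

Particle measures are in general singular with respect to the exact flow, so (\ref{robust}) cannot be applied to them directly. We first turn it into an inequality on test functions. Throughout this section the hypotheses of theorem~\ref{theopart} are in force.

Let $p\geq1$, and let $\gamma'\geq\mu_p$ have mass at most $m$. For $l\geq p$ we set $\gamma_l'=\Gamma_{p,l}(\gamma')$ and
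$$L_{l+1}(x,\cdot)=\hg_{l,\gamma'_l}(x)\,Q_{l+1}(x,\cdot),\qquad L_{p,l}=L_{p+1}\cdots L_l,\qquad
\psi_{l,y}=\frac{g_{l,y}}{h_l(y)+\gamma_l'(g_{l,y})},$$
with $L_{p,p}=Id$. These objects depend only on $\gamma'$.

\begin{prop}\label{propweak}
We have $\|L_{p,n}(1)\|\leq Ce^{-\lambda(n-p)}$. For every $\gamma$ of mass at most $m$ and $\|f\|\leq1$,
$$\big|[\Gamma_{p,n}(\gamma)-\Gamma_{p,n}(\gamma')](f)\big|\leq\big|[\gamma-\gamma'](L_{p,n}f)\big|
+C\sum_{p\leq l<n}e^{-\lambda(n-l)}\!\int\Ya_l(dy)\,\big|[\gamma-\gamma'](L_{p,l}\psi_{l,y})\big| .$$
The constants depend only on $m$ and the model. The same holds for $p=0$ and $\gamma'=\gamma_0$, with constants that also depend on $\gamma_0$.
\end{prop}

\begin{proof}
Under (\ref{rho}) we have $\|L_{l+1}(1)\|\leq\rho$, which gives the first assertion. In the mixing case, set $\sigma_l=\gamma'_l-\mu_l$. Conditions $(H_2)$ and $(H_3)$ give $\|\hg_{p,\gamma'}\|\leq C\gamma'(\hg_{p,\gamma'})$, and hence $L_{p+1}(x,\cdot)\leq17C\sigma_{p+1}$. By (\ref{newborn}) and $(M)_{1/17}$,
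$$\sigma_lL_{l+1}=\sigma_{l+1}-\mu_lL_{l+1}\leq(1-c_l/17)\,\sigma_{l+1}.$$
The first assertion follows by iteration. For $p=0$, we use $L_{0,n}=L_1L_{1,n}$ and the boundedness of $L_1$.

Next we freeze the denominators at their values along $\gamma'_l$, by setting $\widetilde\gamma_p=\gamma$ and $\widetilde\gamma_{l+1}=\mu_{l+1}+\widetilde\gamma_lL_{l+1}$. Then $\widetilde\gamma_l-\gamma'_l=(\gamma-\gamma')L_{p,l}$, so the masses of the $\widetilde\gamma_l$ are bounded. Moreover
$$\frac{h_l(y)+\widetilde\gamma_l(g_{l,y})}{h_l(y)+\gamma'_l(g_{l,y})}=1+\varepsilon_{l,y}
\quad\mbox{with}\quad\varepsilon_{l,y}=[\gamma-\gamma'](L_{p,l}\psi_{l,y}).$$
Thus $\widetilde\gamma_{l+1}$ is obtained from $\Gamma_{l+1}(\widetilde\gamma_l)$ by multiplying the contribution of each observation $y$ by $1+\varepsilon_{l,y}$. In particular,
$$|\widetilde\gamma_{l+1}-\Gamma_{l+1}(\widetilde\gamma_l)|\leq\max_y|\varepsilon_{l,y}|\ \big(\Gamma_{l+1}(\widetilde\gamma_l)-\mu_{l+1}\big).$$
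We conclude by applying (\ref{robust}) to each term of
$$\widetilde\gamma_n-\Gamma_{p,n}(\gamma)=\sum_{p\leq l<n}\big[\Gamma_{l+1,n}(\widetilde\gamma_{l+1})-\Gamma_{l+1,n}(\Gamma_{l+1}(\widetilde\gamma_l))\big].\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem~\ref{theopart}]
We use the standard decomposition~\cite{dg,cdpv}
$$\gamma_n^N-\gamma_n=\sum_{p=0}^n\big[\Gamma_{p,n}(\gamma_p^N)-\Gamma_{p,n}(\Gamma_p(\gamma_{p-1}^N))\big].$$
We apply proposition~\ref{propweak} with $\gamma=\gamma_p^N$ and $\gamma'=\Gamma_p(\gamma_{p-1}^N)$. The test functions are $\mathcal F_{p-1}^N$-measurable, the masses are bounded, and $\int\Ya_l(dy)\|\psi_{l,y}\|\leq C$ by $(H_3)$. By (\ref{approx}) and Minkowski's inequality, the $p$-th term evaluated at $f$ has $\mathbb L_k$-norm at most
$$C\,a_k\,N^{-1/2}\,(1+n-p)\,e^{-\lambda(n-p)} .$$
The sum of these bounds over $p$ is at most $Ca_k/\sqrt N$, uniformly in $n$.
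\end{proof}

\section{Appendix}

\subsection{Proof of lemma~\ref{lemkey}}\label{appkey}

Let $A$ and $B$ be the unique real numbers for which the two integrals vanish. The integrals decrease with $A$ and $B$, and every point of $S$ lies below a point of $S^*$. So it suffices to prove that $(A_+,B_+)\in S$.

Set $D=a+b$ and $\overline b=\max(a,b,0.55)$. Since $(a,b)\in S^*$,
\begin{equation}\label{segment}
(D,\overline b)\ \mbox{ lies on the segment from }(1,\,0.55)\mbox{ to }(0.904,\,0.61).
\end{equation}
In convex order, $\nu$ is dominated by a mixture of $\delta_b$, $\delta_{-a}$ and centered laws of the form
$$\nu_t=\frac{D-t}{D}\,\delta_t+\frac tD\,\delta_{t-D},\qquad0\leq t\leq D .$$
For $0\leq x\leq D$ we have $\int(\pm u-x)_+\,\nu_t(du)\leq(D-x)^2/(4D)$, and therefore
$$\int\phi(\pm u-x)\,\nu_t(du)\leq P(x):=\frac{4(D-x)^2}{D}-x .$$
Since $P(0.61)\leq4(0.39)^2-0.61<0$ and $a,b\leq0.61$, we get $A,B\leq0.61$.

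Suppose that $(A_+,B_+)\notin S$. One of the three linear constraints then fails, which forces
$$A,B>0.294\quad\mbox{and}\quad A+B>0.904 .$$
We also have $A>a$ or $B>b$. Reflecting $\nu$ if necessary, we assume that $A>a$.

\paragraph{Reduction to two inequalities.}
Let $e_+=\int(u-B)_+\,\nu_t(du)$ and $e_-=\int(-u-A)_+\,\nu_t(du)$. We claim that
\begin{equation}\label{overlap}
\frac{4De_+}{(D-B)^2}+\frac{4De_-}{(D-A)^2}\leq1 .
\end{equation}
This is already known if $e_+e_-=0$. Otherwise $B<t<D-A$, so that $De_+\leq(D-B)(t-B)$ and $De_-\leq(D-A)(D-A-t)$. The left side of (\ref{overlap}) is then at most $4(D-0.904)/(D-0.61)$, which is less than $1$ because $D\leq1$.

To each law we attach the pair formed by the integrals of $\phi(u-B)$ and $\phi(-u-A)$. By (\ref{overlap}), the pair of $\nu_t$ lies below a convex combination of $(P(B),-A)$ and $(-B,P(A))$. The pairs of $\delta_b$ and $\delta_{-a}$ are $(\phi(b-B),-b-A)$ and $(-a-B,\,a-A)$. Hence there are $t_0,\dots,t_3\geq0$ with sum $1$ such that
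\begin{align*}
0&\leq t_0\,\phi(b-B)+t_1P(B)-t_2B-t_3(a+B),\\
0&\leq-t_0(b+A)-t_1A+t_2P(A)-t_3(A-a).
\end{align*}
The first line forces $t_0+t_1>0$, and the second then forces $P(A)>0$. We multiply the first line by $P(A)$, the second by $B$, and add. It follows that
$$\mbox{(I)}\quad P(A)P(B)\geq AB\qquad\mbox{or}\qquad\mbox{(II)}\quad P(A)\,\phi(b-B)\geq B(b+A).$$
We show that each case implies $(A,B)\in S$, which is a contradiction.

\paragraph{Case (I).}
The function $G(x)=x/(4(1-x)^2)$ is increasing and convex on $[0,1)$, and $P(x)/x=1/G(x/D)-1$. So (I) reads $G(A/D)+G(B/D)\leq1$, and it implies $G(A)+G(B)\leq1$. Since $G(1/2)=1/2$, convexity gives $A+B\leq1$.

If $2.6A+B>1.88$, then $A>0.55$. We have
$$G(0.55)+G(0.4)>0.95,\qquad G'(0.4)>1.6,\qquad G'(0.55)>2.6\,G'(0.4).$$
The tangents at $0.55$ and $0.4$ then give $G(A)+G(B)>0.95+1.6\,(2.6A+B-1.83)>1$, which is impossible. The last constraint follows by symmetry.

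\paragraph{Case (II).}
Here $b>B$. Set $X=17P(A)$ and $x=A/D$. Since $P(A)>0$, we have $x<0.61$. Condition (II) gives
$$B\leq\frac{bX}{X+A+b}\leq\frac{\overline bX}{X+A+\overline b}\leq\frac{\overline bX}{X+A+0.55D}=\overline b\,J(x),$$
where
$$J(x)=1-\frac{x+0.55}{68x^2-152x+68.55}.$$
By (\ref{segment}) and the convexity of $S$, it is enough to check the three linear constraints at the two points $(x,\,0.55J(x))$ and $(0.904x,\,0.61J(x))$.

The denominator in $J$ has two real roots $x_1,x_2>0.61$. On $[0,0.61]$, the function $68(1-J)$ is the product of $x+0.55$, $1/(x_1-x)$ and $1/(x_2-x)$, which are positive, increasing and convex. Hence $J$ is concave and $J\leq1$ on this interval. A concave function $\ell$ with $\ell'(x_0)\geq0$ satisfies
$$\ell\leq\ell(x_0)+\ell'(x_0)\,(0.61-x_0)\quad\mbox{on }[0,0.61].$$
This gives the four bounds in the last column of the following table. The values of $J$ and $J'$ are rational numbers, shown rounded to five decimals.
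$$\begin{array}{l|c|c|c|c|c|c}
\ell(x)&x_0&J(x_0)&-J'(x_0)&\ell(x_0)\leq&\ell'(x_0)\in&\ell\leq\\\hline
x+0.55J&0.528&0.85134&1.78196&0.9963&[0,\,0.020]&1\\
2.6x+0.55J&0.5658&0.74155&4.72463&1.8790&[0,\,0.002]&1.88\\
0.904x+0.61J&0.518&0.86749&1.46477&0.9975&[0,\,0.011]&1\\
0.904x+1.586J&0.454&0.92595&0.56673&1.8790&[0,\,0.006]&1.88
\end{array}$$
The two remaining constraints follow from the first two rows and from $J\leq1$:
$$x+1.43J\leq1+0.88=1.88,\qquad 2.3504x+0.61J\leq0.904\times1.88+0.1128<1.88 .$$
This ends the proof of the lemma. \qed

\subsection{Proof of lemma~\ref{lemnet}}\label{appnet}

Rescaling a matrix $A_t$ does not change the functions $p_j$, so we may ignore the requirement that it be substochastic. Let $\mathcal C$ be the set of the odds $p_j/(1-p_j)$ of all the gates of all networks. The odds of a gate in a new layer can be the ratio of any two nonzero nonnegative combinations of the functions $p_j$, $1-p_j$ and $1$ of the previous layer. In particular, gates can be copied. Two networks can therefore be brought to the same depth and run side by side from the same first gate.

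The set $\mathcal C$ contains $s/(1-s)$ and the positive constants, and it is stable under multiplication by positive constants. Let $z_1,z_2\in\mathcal C$, $\zeta>0$ and $p_i=\zeta z_i/(1+\zeta z_i)$. Then $(p_1+p_2)/\zeta$ and $p_1/p_2$ belong to $\mathcal C$. As $\zeta\to0$, they converge in $C^1(I)$ to $z_1+z_2$ and $z_1/z_2$. The closure of $\mathcal C$ among the positive functions of $C^1(I)$ is thus stable under sums, quotients and products.

This closure contains $s$ and $1-s$. It therefore contains the Bernstein polynomials of every smooth positive function on $[0,1]$, and also that function itself, since these polynomials converge in $C^1$. Consequently, the two functions $p_j$ of a last layer can be made arbitrarily close in $C^1(I)$ to
$$\tfrac12+\tfrac14\sin(\omega s)\quad\mbox{and}\quad\tfrac12+\tfrac14\cos(\omega s).$$
At each point, one of these two functions has a derivative of modulus at least $\omega/(4\sqrt2)$. It remains to take $\omega$ large. \qed

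\begin{thebibliography}{99}

\bibitem{az} R. Atar and O. Zeitouni. Exponential stability for nonlinear filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 697--725.

\bibitem{bkmr} F. Bellini, B. Klar, A. M\"uller and E. Rosazza Gianin. Generalized quantiles as risk measures. \emph{Insurance Math. Econom.} 54 (2014), 41--48.

\bibitem{birkhoff} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85 (1957), 219--227.

\bibitem{bxy} A. Blumenthal, J. Xue and L.-S. Young. Lyapunov exponents for random perturbations of some area-preserving maps including the standard map. \emph{Ann. of Math.} 185 (2017), 285--310.

\bibitem{cddp} F. Caron, P. Del Moral, A. Doucet and M. Pace. Particle approximation of the intensity measures of a spatial branching point process arising in multi-target tracking. \emph{SIAM J. Control Optim.} 49 (2011). arXiv:1012.5360.

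\bibitem{cdpv} F. Caron, P. Del Moral, M. Pace and B.-N. Vo. On the stability and the approximation of branching distribution flows, with applications to nonlinear multiple target filtering. \emph{Stoch. Anal. Appl.} 29 (2011), 951--997. arXiv:1009.1845.

\bibitem{cb} D. E. Clark and J. Bell. Convergence results for the particle PHD filter. \emph{IEEE Trans. Signal Process.} 54 (2006), 2652--2661.

\bibitem{fk} P. Del Moral. \emph{Feynman--Kac Formulae: Genealogical and Interacting Particle Systems with Applications.} Springer, New York, 2004.

\bibitem{dg} P. Del Moral and A. Guionnet. On the stability of interacting processes with applications to filtering and genetic algorithms. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 155--194.

\bibitem{jsdv} A. M. Johansen, S. S. Singh, A. Doucet and B.-N. Vo. Convergence of the SMC implementation of the PHD filter. \emph{Methodol. Comput. Appl. Probab.} 8 (2006), 265--291.

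\bibitem{lo} F. Le Gland and N. Oudjane. Stability and uniform approximation of nonlinear filters using the Hilbert metric and application to particle filters. \emph{Ann. Appl. Probab.} 14 (2004), 144--187.

\bibitem{mahler} R. Mahler. Multitarget Bayes filtering via first-order multitarget moments. \emph{IEEE Trans. Aerosp. Electron. Syst.} 39 (2003), 1152--1178.

\bibitem{np} W. K. Newey and J. L. Powell. Asymmetric least squares estimation and testing. \emph{Econometrica} 55 (1987), 819--847.

\bibitem{pd} M. Pace and P. Del Moral. Mean-field PHD filters based on generalized Feynman--Kac flow. \emph{IEEE J. Sel. Top. Signal Process.} 7 (2013), 484--495.

\bibitem{thompson} A. C. Thompson. On certain contraction mappings in a partially ordered vector space. \emph{Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\bibitem{vsd} B.-N. Vo, S. Singh and A. Doucet. Sequential Monte Carlo methods for multi-target filtering with random finite sets. \emph{IEEE Trans. Aerosp. Electron. Syst.} 41 (2005), 1224--1245.

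\end{thebibliography}

\end{document}
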